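\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\mc}{\mathcal}
\newcommand{\fC}{\mathfrak C}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Malg}[1]{\overline{\mathcal M}^{\mathrm{alg}}_{#1}}
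\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\red}{red}

\title{Tropical $\psi$ classes of algebraic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, after a finite base change, every family of stable curves over a projective variety over a non-Archimedean field tropicalizes to a family of tropical curves in the sense of Cavalieri, Gross and Markwig. On a tropicalization, products of tropical $\psi$ classes compute the algebraic ones. For all $g$ and $n$ we also construct a family on which the tropical $\psi$ classes satisfy exactly the relations that hold in the Chow ring of the moduli space of stable curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
The purpose of this paper is to compare tropical and algebraic $\psi$ classes on arbitrary families of curves. Cavalieri, Gross and Markwig \cite{CGM} defined $\psi$ classes for families of tropical curves that carry an affine structure. For two kinds of one-dimensional families of genus one, they proved that the degree of $\psi_1$ is $1/24$ times the degree of the moduli map \cite[Theorems A and B]{CGM}. They asked for a correspondence statement covering all families that come from algebraic geometry. We prove such a statement, and show that up to finite base change it applies to every algebraic family with projective base.

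Let $K$ be an algebraically closed field, complete with respect to a real valuation. The characteristic is arbitrary and the valuation may be trivial. Let $C\to X$ be a family of $n$-marked genus-$g$ stable curves over a projective variety. A \emph{tropicalization} of it (Definition \ref{def:tropfam}) is a family of tropical curves $\mc C\to B$, together with compatible maps $X^\an\to B$ and $C^\an\to\mc C$ from the Berkovich spaces. Each fiber is required to retract onto its skeleton, and affine functions are required to pull back locally to valuations of units, up to constants. A cycle $Z$ on $X$ then determines a tropical cycle $\Trop(Z)$ on $B$.

\begin{maintheorem}[Theorem \ref{thm:corr}]\label{A}
Let $\mc C\to B$ be any tropicalization of $C\to X$ on which the classes $\psi_i$ are defined. For every cycle $Z$ on $X$ and all $a_1,\dots,a_n\ge0$, the class $\prod(\psi_i^\alg)^{a_i}\frown[Z]$ is represented by a cycle whose tropicalization is rationally equivalent to $\prod\psi_i^{a_i}\cdot\Trop(Z)$. In particular, if $\sum a_i=\dim Z$, then
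\[
\int_B\prod_i\psi_i^{a_i}\cdot\Trop(Z)=\int_Z\prod_i(\psi_i^\alg)^{a_i}.
\]
\end{maintheorem}

The main construction of the paper supplies the tropicalizations.

\begin{maintheorem}[Theorem \ref{thm:exist}]\label{B}
For every family $C\to X$ there is a finite surjective morphism $X'\to X$ such that $C\times_XX'\to X'$ has a tropicalization $\mc C\to B$ on which all $\psi_i$ are defined. The family $\mc C\to B$ can be chosen to depend only on $g$, $n$ and $K$.
\end{maintheorem}

Two natural strengthenings of Theorem \ref{B} are false. The base change cannot be omitted (Example \ref{ex:twist}), and for $g\ge2$ and $n=1$ the universal base $B$ cannot be finite over the moduli space of tropical curves (Example \ref{ex:contracted}).

The next result extends the formulas of \cite[Theorems A and B]{CGM} to all genera and all families that cover the moduli space. Put $d=3g-3+n$ and assume $d\geq1$. For a $d$-cycle $\alpha$ on $B$, let $\deg_G(\alpha)$ be its degree over the cone of a trivalent graph $G$, with automorphisms counted as in \cite[\S7]{CGM} (Definition \ref{def:deg}).

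\begin{maintheorem}[Theorem \ref{thm:ratio}]\label{C}
Suppose that $X\to\Malg{g,n}$ is surjective and generically finite. On any tropicalization as in Theorem \ref{A}, the cycle $\alpha=\Trop(X)$ satisfies
\[
\frac{\int_B\psi_1^{a_1}\cdots\psi_n^{a_n}\cdot\alpha}{\deg_G(\alpha)}=\int_{\Malg{g,n}}(\psi_1^\alg)^{a_1}\cdots(\psi_n^\alg)^{a_n}
\]
for every trivalent $G$ and all $a_i\geq 0$ with $\sum a_i=d$.
\end{maintheorem}

A general family of tropical curves does not obey the algebraic relations. For instance, \cite[Example 6.17]{CGM} gives genus-one families with the same moduli map on points, on which $\psi_1$ takes every integer degree. Our last result says that on a sufficiently fine tropicalization of the moduli space the two theories agree. It concerns all tropical cycles, whether or not they are realizable.

\begin{maintheorem}[Theorem \ref{thm:universal}]\label{D}
For all $g,n$ with $d\ge1$ there is a family of $n$-marked genus-$g$ tropical curves over a compact $d$-dimensional tropical space $B$ with the following properties.
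\begin{enumerate}
\item A homogeneous polynomial $P$ of degree $k$ with rational coefficients satisfies $P(\psi^\alg_1,\dots,\psi^\alg_n)=0$ in $A^k(\Malg{g,n,\mathbb C})_\Q$ if and only if $\int_BP(\psi_1,\dots,\psi_n)\cdot\alpha=0$ for every tropical $k$-cycle $\alpha$ on $B$.
\item The formula of Theorem \ref{C}, with the denominator cleared, holds for every tropical $d$-cycle on $B$. There is such a cycle with positive weights and positive degree.
\end{enumerate}
\end{maintheorem}

In fact the whole tautological ring embeds into the numerical ring of tropical Cartier divisors on $B$.

\subsection{Context and connections}
In genus zero, tropical $\psi$ classes are due to Mikhalkin \cite{Mikh}. Their intersection numbers were compared with the algebraic ones by Kerber and Markwig \cite{KM} and by Katz \cite{Katz}.

The closest earlier work is that of Cavalieri and Gross \cite{CG}. They consider toroidal families over a trivially valued field of characteristic zero, and put affine structures on the boundary complexes. They prove that $\psi_i^\alg$ tropicalizes to $\psi_i$ \emph{provided} there are enough affine functions near the $i$-th section. They need neither properness nor a base change. However, their tropicalization is in general not a family of tropical curves, and their condition requires the cotangent line bundle to be a combination of boundary divisors. For $g\ge2$ this fails on every finite cover of $\Malg{g,1}$ with its usual boundary. We take from \cite{CG} the principle that a piecewise linear function should be called affine when it is algebraically trivial. We apply it to all projective tropicalizations of the base at once, using Payne's theorem that their limit is $X^\an$ \cite{Payne}. Related sheaves of functions on Berkovich spaces appear in \cite{Jell,GJR}.

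That skeleta of curves vary piecewise linearly in families is known in several forms \cite{ACP,CCUW,Yu,CHT}. The new content of Theorem \ref{B} is the affine structure on the total space, including edges between vertices of positive genus and fibers at infinity. The passage to a cover on which the nodes are split follows de Jong \cite{dJ}.

The map from Milnor $K$-theory to tropical forms used for Theorem \ref{D} goes back to Liu \cite{Liu}. That tropical cohomology over a trivially valued field recovers rational Chow groups is a theorem of Mikami \cite{Mikami}. Theorem \ref{thm:relations} is a version of these results for tropical cycles and for the affine structures that our families require.

\subsection{Future directions}
Our bases are obtained by compactness arguments and are not explicit. In particular, we do not identify them with the explicit bases of \cite[\S7]{CGM}, and we do not obtain a combinatorial algorithm for intersection numbers. It would be interesting to know whether Theorem \ref{D} holds for some space of tropical admissible covers.

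\subsection{Structure of the paper}
Section \ref{sec:spaces} makes tropicalizations of varieties into tropical spaces. Section \ref{sec:families} defines tropicalizations of families and proves Theorem \ref{A}. Section \ref{sec:existence} proves Theorem \ref{B}. Section \ref{sec:relations} compares algebraic and tropical relations among divisors, and Section \ref{sec:moduli} proves Theorems \ref{C} and \ref{D}.

\subsection{Glossary of notation}
As in \cite{CGM}, algebraic moduli spaces and classes carry the superscript \emph{alg}. The symbol $\val$ always denotes a valuation, $\val=-\log|\cdot|$.
\[
\begin{array}{cl}
B_\iota & \text{Definition \ref{def:Biota}; the tropical space of a projective embedding $\iota$.}\\
\tau,\ \rho & \text{Definition \ref{def:tropfam}; the maps $X^\an\to B$ and $C^\an\to\mc C$.}\\
y_f & \text{the distance along an edge or leg from the vertex of the flag $f$.}\\
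\Psi_i & \text{Proposition \ref{prop:psi}; a Cartier divisor representing $\psi_i$.}\\
N^*(B) & \text{Definition \ref{def:num}; the numerical ring of Cartier divisors.}
\end{array}
\]

\section{Tropicalizations as tropical spaces}\label{sec:spaces}

\begin{convention}
A variety is an integral projective $K$-scheme. We use the notions of TPL-space, tropical space, family of curves, cycle and Cartier divisor from \cite[\S\S2, 3, 6]{CGM}. As there, we freely use local face structures adapted to finitely many piecewise linear functions, and the projection formula. The weights of $\divi(\phi)\cdot\alpha$ are sums of outgoing slopes. The line bundle of a Cartier divisor is the $\Aff$-torsor of its local equations; this is the sign convention of \cite[Proposition 6.20]{CGM}.

Following \cite{AR}, two cycles are \textbf{rationally equivalent} if they differ by a sum of cycles $q_*(\divi(\phi)\cdot\beta)$, with $q$ a morphism from a compact tropical space and $\phi$ a rational function on it. Rationally equivalent zero-cycles have the same degree.
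\end{convention}

\subsection{Affine functions}
Let $X$ be a projective $K$-scheme. A real function on an open subset of $X^\an$ is \textbf{affine} if it is locally of the form $c+\val u$, where $c\in\R$ and $u$ is an invertible regular function on a Zariski open subset.

Now let $X$ be a variety. By an \textbf{embedding} we mean a closed immersion $\iota\colon X\to\prod_j\PP^{N_j}$. Taking valuations of coordinates gives a continuous surjection
\[
\tau_\iota\colon X^\an\to B_\iota\subseteq\textstyle\prod_j\T\PP^{N_j}
\]
onto a compact polyhedral set. We call the restrictions to $B_\iota$ of affine functions on the ambient space \textbf{monomial}. An embedding is \textbf{refined} by adding factors. The embeddings form a directed system, and $X^\an=\varprojlim B_\iota$ \cite{Payne}: indeed, $X^\an$ is compact and the maps $\tau_\iota$ are surjective and separate points. In particular, the preimages of open subsets of the spaces $B_\iota$ form a basis for the topology of $X^\an$.

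\begin{definition}\label{def:Biota}
We make $B_\iota$ a tropical space by letting $\Aff_{B_\iota}$ be the sheaf of finite piecewise linear functions $\phi$ such that $\phi\circ\tau_\iota$ is affine.
\end{definition}

Monomial functions are affine. Hence every finite piecewise linear function on $B_\iota$ is a rational function. If $f\colon X'\to X$ is a morphism and $\iota'$ is an embedding of $X'$ having $\iota\circ f$ among its factors, then the projection $q\colon B_{\iota'}\to B_\iota$ is a morphism of tropical spaces.

\begin{lemma}\label{lem:monomial}
Let $h$ be affine on an open set $U\subseteq X^\an$, and let $F\subseteq U$ be compact. For all sufficiently fine $\iota$ there is an open set $V\subseteq B_\iota$ with $F\subseteq\tau_\iota^{-1}V\subseteq U$, such that $h$ is on $\tau_\iota^{-1}V$ the pull-back of a monomial function on $V$.
\end{lemma}

\begin{proof}
Near a point of $F$ we have $h=c+\val(s/s')$, for sections $s,s'$ of a very ample line bundle. Add a factor that has $s$ and $s'$ among its coordinates. After refining further, the neighborhood may be taken to be the preimage of an open subset of $B_\iota$. Finitely many such neighborhoods cover $F$. The resulting monomial functions agree on overlaps because $\tau_\iota$ is surjective.
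\end{proof}

\subsection{Cycles}
For a subvariety $Z\subseteq X$, let $T$ be the torus orbit of $\prod\PP^{N_j}$ that contains its generic point. We write $\Trop_\iota(Z)$ for the closure in $B_\iota$ of the tropicalization of $Z\cap T$, with the usual weights, and extend this linearly to cycles. If $z_0,\dots,z_{N_j}$ are the coordinates of the $j$-th factor, let $H_j$ be the Cartier divisor on $B_\iota$ with the local equations $\val z_k-\min_m\val z_m$, each used where it is finite. We need two standard facts.
\begin{enumerate}
\item[(T1)] For $f$ and $q$ as above, $q_*\Trop_{\iota'}(Z)=\Trop_\iota(f_*Z)$. This is the Sturmfels--Tevelev formula \cite{ST}, \cite[\S13]{Gubler}.
\item[(T2)] For every subvariety $Z$ there is a hyperplane $h$ in the $j$-th factor, not containing $Z$, with $\Trop_\iota(h\cdot Z)=H_j\cdot\Trop_\iota(Z)$. One takes general coefficients of valuation zero \cite[\S2.7]{OP}, \cite[\S3.6]{MS}.
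\end{enumerate}

\begin{lemma}\label{lem:balanced}
For every $\iota$ let $\alpha_\iota$ be a $k$-dimensional rational weight on $B_\iota$ that is balanced with respect to monomial functions. Assume that $q_*\alpha_{\iota'}=\alpha_\iota$ for all refinements. Then each $\alpha_\iota$ is balanced with respect to $\Aff_{B_\iota}$. In particular, $\Trop_\iota(Z)$ is a cycle on the tropical space $B_\iota$.
\end{lemma}

\begin{proof}
Let $\phi$ be affine near $b\in B_\iota$. Apply Lemma \ref{lem:monomial} with $F=\tau_\iota^{-1}(b)$. This gives a refinement $q\colon B_{\iota'}\to B_\iota$ and a neighborhood $V$ of $b$ such that $\phi\circ q$ is monomial on $q^{-1}V$. Give $V$ the affine structure generated by $\phi$, and give $q^{-1}V$ the monomial one. Then $q$ is a proper morphism between them, so $\alpha_\iota=q_*\alpha_{\iota'}$ is balanced with respect to $\phi$.
\end{proof}

The product of such a cycle with $H_j$ is given by the same formula in both affine structures.

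\begin{definition}
A \textbf{tropicalization of $X$} is a compact tropical space $B$ with a map $\tau\colon X^\an\to B$ of the form $q\circ\tau_\iota$, where $q\colon B_\iota\to B$ is a morphism of tropical spaces. We call $B_\iota$, and all $B_{\iota'}$ with $\iota'$ finer than $\iota$, \textbf{refinements} of $B$. We set $\Trop(Z)=q_*\Trop_\iota(Z)$. By (T1) this does not depend on $\iota$.
\end{definition}

\subsection{Line bundles}

\begin{definition}
Let $(B,\tau)$ be a tropicalization of $X$. A Cartier divisor $D$ on $B$ \textbf{tropicalizes} a line bundle $L$ on $X$ if $L^\an$ has a continuous metric such that $\phi\circ\tau+\log\|s\|$ is affine for all local equations $\phi$ of $D$ and all local generators $s$ of $L$.
\end{definition}

This property is additive. It is unaffected by passing to a refinement, or by adding a principal divisor to $D$. The divisor $H_j$ tropicalizes the bundle $\mc O(1)$ of the $j$-th factor, by means of the standard metric $\|z_k\|=|z_k|/\max_m|z_m|$. Thus every line bundle is tropicalized, on sufficiently fine $B_\iota$, by a difference $H_j-H_{j'}$.

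\begin{proposition}\label{prop:divisors}
Let $(B,\tau)$ be a tropicalization of $X$.
\begin{enumerate}
\item If $D$ and $D'$ tropicalize the same line bundle, then $D-D'$ is principal on a refinement of $B$.
\item Let $D_1,\dots,D_k$ tropicalize $L_1,\dots,L_k$, and let $Z$ be a cycle on $X$. Then $c_1(L_1)\cdots c_1(L_k)\frown[Z]$ is represented by a cycle $W$ such that $\Trop(W)$ is rationally equivalent to $D_1\cdots D_k\cdot\Trop(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\kappa=\log(\|\cdot\|'/\|\cdot\|)$ be the logarithm of the ratio of the two metrics. There is a finite open cover of $X^\an$ on whose members $\kappa=(\phi-\phi')\circ\tau+h$, with $\phi,\phi'$ local equations and $h$ affine. Shrink it to a cover by compact sets and apply Lemma \ref{lem:monomial} to each $h$. On the resulting refinement, $\kappa$ descends to a function that is locally $\phi-\phi'$ plus a monomial function. So $D-D'=\divi(\kappa)$ there.

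(2) By (1), there is a refinement $q\colon B_\iota\to B$ on which each $q^*D_m$ differs by a principal divisor from a difference $D_m'$ of two divisors $H_j$, where $L_m$ is the corresponding difference of bundles $\mc O(1)$. Applying (T2) repeatedly, to one component at a time, gives a representative $W$ with $\Trop_\iota(W)=D_1'\cdots D_k'\cdot\Trop_\iota(Z)$. Now push forward along $q$ and use the projection formula.
\end{proof}

\section{Tropicalizations of families of curves}\label{sec:families}

\subsection{The definition}
Let $\pi\colon C\to X$ be a family of $n$-marked genus-$g$ stable curves over a variety. A \emph{geometric point} is a point $\bar x\in X(L)$, where $L$ is a complete, algebraically closed, non-trivially valued extension of $K$. It determines a point $x\in X^\an$. The skeleton $\Gamma_{\bar x}$ of $C_{\bar x}$ is the dual graph of the stable reduction, in which a node with equation $uv=t$ has length $\val t\in(0,\infty]$. It is a stable TPL-curve, and there is a canonical retraction $C_{\bar x}^\an\to\Gamma_{\bar x}$.

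We use the following facts from \cite[\S\S2, 5]{BPR}, applied to the normalization when $C_{\bar x}$ is singular. The preimage of an open interval of finite points in an edge or leg is an open annulus. A unit on it whose valuation has slope $\pm1$ is a coordinate. If a rational function $w$ is invertible over an open subset of the skeleton, then $\val w$ is there the pull-back of a harmonic function. Its outgoing slopes at a vertex are the orders of the reduction of $w$ at the corresponding points of the component. We refer to the last two statements as the \emph{slope formula}.

\begin{definition}\label{def:tropfam}
A \textbf{tropicalization of $C\to X$} consists of a tropicalization $(B,\tau)$ of $X$, a family $\pi\colon\mc C\to B$ of stable tropical curves in the sense of \cite[Definition 3.10]{CGM}, and a continuous map $\rho\colon C^\an\to\mc C$ over $\tau$, such that:
\begin{enumerate}
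\item for every geometric point $\bar x$, the map $C_{\bar x}^\an\to\mc C_{\tau(x)}$ is the retraction onto $\Gamma_{\bar x}$ followed by an isomorphism of marked TPL-curves;
\item $\rho$ pulls back affine functions to affine functions.
\end{enumerate}
\end{definition}

A tropicalization remains one when $\mc C$ is pulled back to a refinement of $B$. For a morphism of varieties $X'\to X$, the same family $\mc C\to B$ is a tropicalization of $C\times_XX'\to X'$.

The next lemma is the algebraic counterpart of the exact sequence in the definition of a tropical family. It uses only a family of TPL-curves and a map $\rho$ satisfying (1). We write $\mc H(x)$ for the completed residue field of $x$.

\begin{lemma}\label{lem:descent}
Let $x\in X^\an$, let $J$ be an open interval of finite points in an edge or leg of $\mc C_{\tau(x)}$, and put $A=\rho^{-1}(J)\cap C_x^\an$. Assume that there is a regular function $w$ on an open subset of $C$, invertible on $A$, such that $\val w$ has slope one along $J$. Let $F$ be a function defined near $x$. If $F\circ\pi$ is affine near $A$, then $F$ is affine near $x$.
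\end{lemma}

\begin{proof}
The function $w$ identifies $A$ with a standard open annulus over $\mc H(x)$. Indeed, it does so over a geometric point, and being an isomorphism descends along extensions of the ground field \cite{CT}. Let $z\in A$ be the Gauss norm in $w$ of some radius $r$. Near $z$ in $C^\an$ write $F\circ\pi=c+\val u$. Choose polynomials $P=\sum p_kw^k$ and $Q=\sum q_kw^k$ over $\mc H(x)$ with $|u-P/Q|<|u|$ at $z$. Then $|P/Q|$ is constant near $z$ in $A$.

Extend scalars to an algebraically closed field $L$ with $r\in|L^\times|$. The reduction of $P/Q$, suitably scaled, at the Gauss point of radius $r$ has neither zeros nor poles, and so is constant. This means that $|P-aQ|<|P|$ at that point for some $a\in L$. If $q_kw^k$ is a dominant term of $Q$, then $|p_k/q_k-a|<|a|$. We may therefore take $a\in\mc H(x)$. By density we may even take for $a$ a regular function on an open subset of $X$, invertible at $x$.

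The inequality $|u-a|<|u|$ holds at $z$, and hence near $z$ in $C^\an$. So $F\circ\pi=c+\val a$ near $z$. Since $\pi$ is smooth at $z$, it is open there \cite[\S3.7]{Ber}. Therefore $F=c+\val a$ near $x$.
\end{proof}

\subsection{The correspondence theorem}
Recall from \cite[Definition 6.16]{CGM} that $\bL_i=s_i^*\Aff_{\mc C}(-s_i)$. Near $s_i$, the sections of $\Aff_{\mc C}(-s_i)$ are the affine functions on the open $i$-th leg that have slope one towards infinity. The class $\psi_i=c_1(\bL_i)$ is \emph{defined} on $B$ when $\bL_i$ comes from a Cartier divisor. Let $y_i$ be the distance along the $i$-th leg from its vertex.

\begin{proposition}\label{prop:psi}
Let $\mc C\to B_\iota$ be a tropicalization of $C\to X$. The piecewise linear functions $\phi$ for which $y_i+\phi\circ\pi$ is affine on the open $i$-th leg are the local equations of a Cartier divisor $\Psi_i$. Its line bundle is $\bL_i$, and it tropicalizes the cotangent line bundle $\bL_i^\alg$.
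\end{proposition}

\begin{proof}
Let $b\in B_\iota$. Near a point of the open leg of $\mc C_b$ there is an affine function with slope one on the fiber. By \cite[Lemma 3.9]{CGM} it has the form $y_i+\phi\circ\pi$, with $\phi$ finite and piecewise linear. By \cite[Lemma 3.21]{CGM} this function is affine on the entire open leg over a neighborhood of $b$. Two choices of $\phi$ differ by an affine function, by the exact sequence of a family. Thus the functions $\phi$ form the torsor $\bL_i$. They are rational functions on $B_\iota$, so they define a Cartier divisor.

Over a geometric point, the points that reduce to the $i$-th marking form an open unit disc. It has a coordinate $t$ centered at the marking, and $\val t=y_i\circ\rho$. Define a metric on $\bL_i^\alg$ by $\|dt\|=1$.

Fix $x\in X^\an$. Let $\sigma_i$ be the $i$-th section of $C$, and let $w$ be a local equation for it near $\sigma_i(x)$, so that $dw$ generates $\bL_i^\alg$ near $x$. The point $\sigma_i(x)$ is the only point over $x$ at which $y_i\circ\rho=\infty$. By compactness of $C^\an$, the sets $\pi^{-1}(U)\cap\{y_i\circ\rho>M\}$, with $U$ a neighborhood of $x$, form a neighborhood basis of $\sigma_i(x)$. Choose one on which $w$ is an equation for $\sigma_i$. Its fibers are discs on which $w/t$ is a unit, and therefore has constant absolute value. Hence $\val w=y_i\circ\rho-\log\|dw\|\circ\pi$ on this set. Away from $\sigma_i$ we obtain
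\[
(\phi\circ\tau+\log\|dw\|)\circ\pi=(y_i+\phi\circ\pi)\circ\rho-\val w .
\]
The right side is affine. By Lemma \ref{lem:descent}, the function $\phi\circ\tau+\log\|dw\|$ is affine near $x$. This also shows that the metric is continuous.
\end{proof}

\begin{theorem}\label{thm:corr}
Let $\mc C\to B$ be a tropicalization of $C\to X$. The classes $\psi_i$ are defined on every refinement of $B$. If they are defined on $B$, then for every cycle $Z$ on $X$ the class $\prod(\psi_i^\alg)^{a_i}\frown[Z]$ has a representative $W$ such that $\Trop(W)$ is rationally equivalent to $\prod\psi_i^{a_i}\cdot\Trop(Z)$.
\end{theorem}

\begin{proof}
The first statement is contained in Proposition \ref{prop:psi}. Let $D_i$ be a Cartier divisor on $B$ with line bundle $\bL_i$. On a refinement, $D_i-\Psi_i$ is principal, so $D_i$ tropicalizes $\bL_i^\alg$. Apply Proposition \ref{prop:divisors}(2).
\end{proof}

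The following examples limit what an existence theorem can say.

\begin{example}\label{ex:twist}
Let $K$ be non-trivially valued, of residue characteristic different from two. Let $X$ be an elliptic curve with good reduction, $X'\to X$ an isogeny of degree two with deck involution $\epsilon$, and $E$ a Tate curve. Consider the one-marked genus-one family $C=(X'\times E)/(\epsilon,-1)$ over $X$. The Gauss point $x$ of $X^\an$ has a single preimage in $X'^{\an}$. So the Galois group of $\mc H(x)$ acts on the circle in the skeleton of the geometric fiber through the reflection. Two points exchanged by the reflection have the same image in $C^\an$. Condition (1) of Definition \ref{def:tropfam} cannot hold, and $C\to X$ has no tropicalization.
\end{example}

\begin{example}\label{ex:contracted}
Let $g\ge2$, let $X\to\Malg{g,1}$ be surjective, and let $\mc C\to B$ be a tropicalization. Choose a smooth genus-$g$ curve $C_0$ with good reduction, and a curve $Z\subseteq X$ that dominates the fiber of $\Malg{g,1}\to\Malg{g}$ over $C_0$. Then $\int_Z\psi_1^\alg>0$. If $\tau(Z^\an)$ were a point, then $\Psi_1$ would be principal near the support of $\Trop_\iota(Z)$ in a refinement, contradicting Theorem \ref{thm:corr}. So the connected set $\tau(Z^\an)$ has positive dimension. Yet all fibers over it are the curve with one vertex and one leg. Hence $B$ is not finite over the moduli space of tropical curves.
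\end{example}

\section{Constructing the tropical family}\label{sec:existence}

\subsection{Split families}
Let $\fC\to S$ be a family of stable curves over a closed subscheme $S\subseteq\PP^N_\Z$. A \emph{basic} open subset of $S$ is the non-vanishing locus of a form of positive degree.

\begin{definition}
A \textbf{chart} consists of a basic open set $S_\alpha$, a stable graph $G_\alpha$, and functions $t_e\in\mc O(S_\alpha)$ indexed by the edges of $G_\alpha$ other than legs, with the following data. The singular scheme of the family over $S_\alpha$ is written as a disjoint union of closed subschemes $N_e$ mapping isomorphically to $V(t_e)$. \'Etale locally along $N_e$ the family is $uv=t_e$, and the two branches along $N_e$ are labeled by the flags of $e$. These labels identify the dual graph of each geometric fiber with the contraction of $G_\alpha$ along the edges with $t_e\neq0$. The family is \textbf{split} if $S$ is covered by charts.
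\end{definition}

\begin{lemma}\label{lem:split}
There is an integral projective $\Z$-scheme $S$ with a finite surjective morphism to $\Malg{g,n,\Z}$ whose family of curves is split.
\end{lemma}

\begin{proof}
The stack has a finite surjective cover by a scheme $S_0$ \cite[Theorem 2.7]{EHKV}. We may take $S_0$ normal and integral, and it is projective because the coarse moduli space is. By the deformation theory of stable curves, the data of a chart exist on the members of a finite \'etale cover $\{V_\alpha\to S_0\}$, by which we mean finitely many jointly surjective \'etale maps, with $V_\alpha$ affine and connected. Choose a finite Galois extension of the function field of $S_0$ that contains those of all $V_\alpha$, and let $S$ be the normalization of $S_0$ in it. By Zariski's main theorem, the normalization of $V_\alpha$ in this field is an open subset of $S$. The Galois conjugates of these open sets cover $S$, and each maps to some $V_\alpha$ over $S_0$. Cover them by basic open sets.
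\end{proof}

Fix a split family $\fC\to S$. Let $e=\{f,f'\}$ be an edge of $G_\alpha$. We always let $u$ denote the coordinate along the branch $f$. If $I=(u,v)$ is the ideal of $N_e$, then $I/I^2$ is canonically the sum of two line bundles on $N_e$, generated by $u$ and $v$. After shrinking the charts, we choose for each flag $f$ a regular function $w_{\alpha,f}\in I$ on a Zariski neighborhood of $N_e$ that generates the same summand as $u$. For a leg $f$ we let $I$ be the ideal of the section and $w_{\alpha,f}$ a generator of it near the section. We keep finitely many charts that cover $S$.

Each $S_\alpha\cap S_\beta$ is covered by finitely many basic open sets $S_{\alpha\beta\gamma}$ with the following properties. Some edges of $G_\alpha$ and $G_\beta$ are matched, flag by flag. Matched edges have the same node and the same labeled branches over $S_{\alpha\beta\gamma}$, and $t_e$ is invertible for all other edges. For matched flags and for legs we have
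\begin{equation}\label{eq:transition}
w_{\beta,f}\equiv g_f\,w_{\alpha,f}\pmod{I^2},\qquad g_f\in\mc O(S_{\alpha\beta\gamma})^\times .
\end{equation}
To obtain this near a point $s$, match the edges that give the same node over $s$. The schemes $N_e$ are open and closed in a finite $S$-scheme, so the matching persists near $s$.

\subsection{The family of TPL-curves}
Let $X$ be a variety with a morphism to $S$, and put $C=\fC\times_SX$. The valuative criterion of properness gives reduction maps $\red\colon X^\an\to S$ and $\red\colon C^\an\to\fC$.

Let $F$ be a form of degree $m$ in the coordinates $z_j$ of $\PP^N_\Z$, and put $\nu_F=\val F-m\min_j\val z_j$. The set $\red^{-1}\{F\neq0\}$ is the zero locus of $\nu_F$. If $\iota$ has the factor $(F:z_0^m:\dots:z_N^m)$, then $\nu_F$ descends to a piecewise linear function on $B_\iota$. Choose $\iota$ with these factors for the forms that define the sets $S_\alpha$ and $S_{\alpha\beta\gamma}$, and for the numerators of all $t_e$ and $g_f$. Put $B=B_\iota$ and $\tau=\tau_\iota$. Then:
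\begin{itemize}
\item $\red^{-1}S_\alpha$ and $\red^{-1}S_{\alpha\beta\gamma}$ are the preimages of closed polyhedral subsets $B_\alpha$ and $B_{\alpha\beta\gamma}$ of $B$;
\item $\val t_e$ descends to a piecewise linear function $l_e\colon B_\alpha\to[0,\infty]$;
\item $\val g_f$ descends to a finite piecewise linear function on a \emph{neighborhood} of $B_{\alpha\beta\gamma}$.
\end{itemize}

Let $\mc C_\alpha\to B_\alpha$ be the pull-back along $(l_e)_e$ of the family $\mc C_{G_\alpha}\to\overline\sigma_{G_\alpha}$ of \cite[\S3.2]{CGM}. Its fiber over $\tau(x)$ is the skeleton $\Gamma_{\bar x}$. The matchings identify $\mc C_\alpha$ and $\mc C_\beta$ over $B_{\alpha\beta\gamma}$. Over a point $\tau(x)$, each of these identifications is the identity of $\Gamma_{\bar x}$. As $\tau$ is surjective, they agree on overlaps and satisfy the cocycle condition. Gluing gives $\pi\colon\mc C\to B$, with sections and a genus function.

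The space $\mc C$ is a TPL-space. Away from the vertices of the fibers it is locally an open subset of $B\times\T$ or of $\{y_f+y_{f'}=l_e\}\subseteq B\times\T^2$. Near a vertex, each $\mc C_\alpha$ is embedded over $B_\alpha$ by finitely many finite piecewise linear functions. Such functions extend locally from closed polyhedral subsets. We extend them over the other $\mc C_\beta$ one at a time, and together they give a chart of $\mc C$. A local face structure adapted to the $B_\alpha$ and the $l_e$ shows that $\mc C\to B$ is a family of stable TPL-curves.

Define $\rho\colon C^\an\to\mc C$ by the retractions of the fibers. Explicitly, if $\red(z)$ lies on $N_e$, then $\rho(z)$ is the point of $e$ with $y_f=\val u(z)$ and $y_{f'}=\val v(z)$. The formula for legs is the same, with $u=w_{\alpha,f}$ and the convention $y_{f'}=\infty$. Otherwise $\rho(z)$ is the vertex of the component containing $\red(z)$. Since the flags are labeled over $S_\alpha$, this does not depend on the choice of a geometric point over $z$.

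To see that $\rho$ is continuous, cover $\fC$ by finitely many affine \'etale neighborhoods $W$, each lying over one chart and belonging to a single edge, leg or vertex of its graph. The points of $(W\times_SX)^\an$ at which all elements of $\mc O(W)$ have non-negative valuation form a compact set. On it, $\rho$ is given by one of the continuous formulas above. These finitely many compact sets map onto $C^\an$, so $\rho$ is continuous. By construction $\rho$ is surjective and satisfies Definition \ref{def:tropfam}(1).

\subsection{The affine structure}
Let $\mc A$ be the sheaf of fiberwise harmonic functions $h$ on $\mc C$ such that $h\circ\rho$ is affine. As $\rho$ is a closed map, a fiberwise harmonic germ $h$ at $p$ lies in $\mc A_p$ as soon as $h\circ\rho$ is affine near every point of $\rho^{-1}(p)$. We must show that $\mc A$ has enough sections. The difficulty is that a single germ has to work for all points of $X^\an$ over $\pi(p)$.

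\begin{lemma}\label{lem:edge}
Let $b\in B_\alpha$ and let $f$ be a flag of $\mc C_b$. There is a finite piecewise linear germ $\phi_f$ at $b$ with the following property. For every point $p$ of $\mc C_b$ on the edge or leg of $f$ with $0<y_f(p)<2y_{f'}(p)$, we have
\[
(y_f+\phi_f\circ\pi)\circ\rho=\val w_{\alpha,f}\qquad\text{near }\rho^{-1}(p).
\]
\end{lemma}

\begin{proof}
The sets $B_\beta$ that contain $b$ cover a neighborhood of $b$. For each of them choose $\gamma$ with $b\in B_{\alpha\beta\gamma}$, and write $g_\beta$ for the unit in \eqref{eq:transition}.

Consider a point of $C^\an$ over $B_\beta$ that maps to the given edge and satisfies $0<y_f<2y_{f'}$. At this point every element of $I^2$ has valuation at least $2\min(y_f,y_{f'})>y_f$. Modulo $I^2$, the function $w_{\beta,f}$ is a unit times $u$. Hence
\begin{equation}\label{eq:wy}
\val w_{\beta,f}=y_f\circ\rho
\end{equation}
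at all such points. For the same reason, \eqref{eq:transition} gives $|w_{\beta,f}-g_\beta w_{\alpha,f}|<|w_{\beta,f}|$ on $\rho^{-1}(p)$. This inequality is an open condition, so
\[
\val w_{\beta,f}=\val w_{\alpha,f}+\val g_\beta
\]
on a full neighborhood of $\rho^{-1}(p)$ in $C^\an$. With \eqref{eq:wy}, we find that $y_f\circ\rho-\val g_\beta=\val w_{\alpha,f}$ on the part of this neighborhood lying over $B_\beta$.

The neighborhood contains $\rho^{-1}(V)$ for a neighborhood $V$ of $p$, and $\pi(V)$ is a neighborhood of $b$. Since $y_f\circ\rho$ and $\val w_{\alpha,f}$ do not depend on $\beta$, the functions $-\val g_\beta|_{B_\beta}$ agree on overlaps near $b$. They glue to the required germ $\phi_f$, which does not depend on $p$.
\end{proof}

Every finite interior point of an edge or leg satisfies the hypothesis of the lemma for some flag $f$.

\begin{lemma}\label{lem:vertex}
Let $p$ be a genus-zero vertex of $\mc C_b$, and let $a_f$, for $f\in T_p\mc C_b$, be integers with sum zero. Then some germ in $\mc A_p$ has outgoing slopes $a_f$ on $\mc C_b$.
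\end{lemma}

\begin{proof}
By \cite[Lemma 3.9]{CGM} there is a fiberwise harmonic germ $h$ at $p$ with these slopes. Fix a flag $f_0$ at $p$. After adding a function pulled back from $B$, we may assume that $h=a_{f_0}(y_{f_0}+\phi_{f_0}\circ\pi)$ on the initial segments of $f_0$. Let $x\in\tau^{-1}(b)$. We show that $h\circ\rho$ is affine near $\rho^{-1}(p)\cap C_x^\an$.

Put $s=\red(x)$. Because the family is split, the component of $\fC_s$ that corresponds to $p$ has normalization $\PP^1_{k(s)}$, and its special points $q_f$ are rational. Take a high power $\mc N$ of a relatively ample line bundle on $\fC$. On $\PP^1_{k(s)}$ it has sections with divisors $\sum m_fq_f$ and $\sum(m_f+a_f)q_f$, where all coefficients are positive. Extended by zero, these are sections of $\mc N$ on $\fC_s$. By Serre vanishing they lift to sections $s_0,s_1$ over a neighborhood of $s$. The function $w=s_1/s_0$ is invertible at the non-special points of the component. It is therefore invertible near the compact set $\rho^{-1}(p)\cap C_x^\an$.

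Let $V$ be the neighborhood of $p$ bounded by the sections $y_f=3\epsilon$, over a small neighborhood of $b$. Its fibers are trees whose ends are indexed by the flags $f$. Choose $V$ and a neighborhood $U$ of $x$ so small that $w$ is invertible on $\rho^{-1}V\cap\pi^{-1}U$. By the slope formula, for each $x'\in U$ the function $\val w$ comes from a harmonic function $h_{x'}$ on the fiber $V_{\tau(x')}$. Moreover, $h_x$ has slopes $a_f$.

The slope of $h_{x'}$ along the end $f$ is an integer, determined by the values at $y_f=\epsilon$ and $y_f=2\epsilon$. These values are continuous in $x'$, because $\val w$ is continuous and $C^\an\to X^\an\times_B\mc C$ is a closed surjection. After shrinking $U$, the slopes along the ends are $a_f$ for all $x'$. Then $h-h_{x'}$ is constant on $V_{\tau(x')}$. Thus
\[
h\circ\rho-\val w=F\circ\pi
\]
for a function $F$ on $U$. By Lemma \ref{lem:edge}, the left side is affine near the preimage of an initial open segment of $f_0$ in $\mc C_b$, and $\val w_{\alpha,f_0}$ has slope one there. By Lemma \ref{lem:descent}, $F$ is affine near $x$. This proves the claim.
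\end{proof}

\begin{proposition}\label{prop:split}
Let $\Aff_{\mc C}\subseteq\mc A$ be the subsheaf of functions that, near each point of positive genus, are pull-backs of affine functions on $B$. With this affine structure, $\mc C\to B$ is a tropicalization of $C\to X$.
\end{proposition}

\begin{proof}
By construction, $\pi$ is linear and both conditions of Definition \ref{def:tropfam} hold. It remains to check that the fibers are stable tropical curves, and that
\[
0\to\Omega^1_{B,b}\to\Omega^1_{\mc C,p}\to\Omega^1_{\mc C_b,p}\to0
\]
is exact for all $p\in\mc C_b$. At points of positive genus both statements hold by definition. These points form a closed set, so at all other points the stalks of $\Aff_{\mc C}$ and $\mc A$ agree.

Let $p$ have genus zero. If $p$ is finite in its fiber, Lemmas \ref{lem:edge} and \ref{lem:vertex} show that the restrictions of affine germs are exactly the harmonic germs. If $p$ is infinite, they are constant. So the fibers are stable tropical curves.

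Exactness on the left holds because $\pi$ is open, and on the right by the definition of the affine structure on a fiber. Let $h\in\mc A_p$ be constant on the fiber. By \cite[Lemma 3.9]{CGM} we have $h=\chi\circ\pi$ with $\chi$ finite and piecewise linear. Choose an interval $J\subseteq\mc C_b$ close to $p$ to which Lemma \ref{lem:edge} applies. By Lemma \ref{lem:descent}, $\chi\circ\tau$ is affine near every point of $\tau^{-1}(b)$. So $\chi$ is affine near $b$ by Definition \ref{def:Biota}.
\end{proof}

\begin{theorem}\label{thm:exist}
Given $g$, $n$ and $K$, there is a family of stable tropical curves $\mc C\to B$, on which all $\psi_i$ are defined, with the following property. For every family $C\to X$ of $n$-marked genus-$g$ stable curves over a variety, there is a finite surjective morphism of varieties $X'\to X$ such that $\mc C\to B$ is a tropicalization of $C\times_XX'\to X'$.
\end{theorem}

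\begin{proof}
Take $S$ from Lemma \ref{lem:split}, and let $Y$ be a reduced irreducible component of $S_K$ that surjects onto $\Malg{g,n,K}$. Proposition \ref{prop:split} gives a tropicalization $\mc C\to B_\iota$ of the family over $Y$. The classes $\psi_i$ are defined on it by Proposition \ref{prop:psi}. For $X'$, take a reduced irreducible component of $X\times_{\Malg{g,n}}Y$ that dominates $X$.
\end{proof}

\section{Relations among tropical divisors}\label{sec:relations}

\begin{definition}\label{def:num}
Let $B$ be a compact tropical space. A homogeneous polynomial of degree $k$ in Cartier divisors on $B$, with rational coefficients, is \textbf{numerically trivial} if it has degree zero on every tropical $k$-cycle. These polynomials span an ideal in the symmetric algebra of $\mathrm{Div}(B)_\Q$. We denote the quotient by $N^*(B)$.
\end{definition}

\begin{theorem}\label{thm:relations}
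Let $X$ be a smooth variety with a tropicalization $B$, and let $D_1,\dots,D_r$ tropicalize $L_1,\dots,L_r$. On every sufficiently fine refinement $B_\iota$, all homogeneous polynomials $P$ satisfy
\[
P(c_1(L_1),\dots,c_1(L_r))=0\text{ in }A^*(X)_\Q\quad\Longrightarrow\quad P(D_1,\dots,D_r)=0\text{ in }N^*(B_\iota).
\]
If $K$ is trivially valued, the converse implication holds as well.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:divisors}(1), we may assume that each $D_m$ is a difference of two divisors $H_j$, and that $L_m$ is the corresponding difference of bundles $\mc O(1)$. Let $k=\deg P$. Both sides vanish for $k>\dim X$, and the remaining polynomials form a finite-dimensional space. So it suffices to treat one polynomial at a time.

\smallskip
\emph{Algebraic relations hold tropically.}
With its monomial structure, $B_\iota$ is a rational polyhedral space in the sense of \cite{GS}. Let $\Omega_\iota^*$ be its sheaf of tropical forms. This is the exterior algebra on the differentials of monomial functions, modulo the forms that vanish on all maximal cells. By \cite[Theorem C]{GS}, the tropical cycle class map commutes with push-forwards and with intersections with Cartier divisors. Consequently $\int P(D_1,\dots,D_r)\cdot\alpha$ vanishes for every monomially balanced $k$-cycle $\alpha$ as soon as
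\begin{equation}\label{eq:class}
P(c_1(D_1),\dots,c_1(D_r))\in H^k(B_\iota,\Omega_\iota^k)_\Q
\end{equation}
is zero. Every cycle on the tropical space $B_\iota$ is monomially balanced. It therefore suffices to show that \eqref{eq:class} vanishes for some $\iota$.

Put $\Omega^*=\varinjlim\tau_\iota^{-1}\Omega^*_\iota$. By the continuity of sheaf cohomology for inverse limits of compact Hausdorff spaces \cite[II.14]{Bredon},
\[
H^k(X^\an,\Omega^k)=\varinjlim H^k(B_\iota,\Omega_\iota^k).
\]
By Lemma \ref{lem:monomial}, a local unit $u$ on $X$ defines a section $d\val u$ of $\Omega^1$. If $1-u$ is also a unit, then $(\val u,\val(1-u))$ takes values in a tropical line, so that $d\val u\wedge d\val(1-u)=0$. We obtain a homomorphism of sheaves of rings from the pull-back to $X^\an$ of the Milnor $K$-sheaf $\mc K^M_*$ to $\Omega^*$. On cohomology it gives a ring homomorphism
\[
\bigoplus_kH^k(X,\mc K^M_k)\longrightarrow\bigoplus_kH^k(X^\an,\Omega^k).
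\]
Comparing the cocycles $z_a/z_b$ and $\val z_a-\val z_b$ shows that it sends the class of $L_m$ to $c_1(D_m)$, up to a sign independent of $m$. By Bloch's formula $H^k(X,\mc K_k^M)\cong A^k(X)$ \cite{Kerz}, and cup products correspond to intersection products up to signs depending only on the degrees \cite{Grayson}. Hence \eqref{eq:class} vanishes in the limit, and therefore on all sufficiently fine $B_\iota$.

\smallskip
\emph{Tropical relations hold algebraically.}
Let $K$ be trivially valued, and let $\lambda\colon A^k(X)_\Q\to\Q$ be linear. We construct a $k$-cycle $\alpha_\iota$ on $B_\iota$, with rational weights, such that
\begin{equation}\label{eq:lambda}
\int P(D_1,\dots,D_r)\cdot\alpha_\iota=\lambda\big(P(c_1(L_1),\dots,c_1(L_r))\big).
\end{equation}
Since $\lambda$ is arbitrary, this proves the converse.

Let $\iota$ be any embedding, and let $T$ be the torus orbit containing the generic point of $X$. Choose a unimodular fan $\Sigma$ whose support is the tropicalization of $X\cap T$, and whose cones lie in cones of the fan of $\overline T$. The closure $X_\Sigma$ of $X\cap T$ in the smooth toric variety $Y_\Sigma$ is proper and meets every orbit properly \cite[\S14]{Gubler}. It has a birational morphism $p\colon X_\Sigma\to X$. For $c\in A^k(Y_\Sigma)_\Q$ put $\lambda_\Sigma(c)=\lambda(p_*(c\frown[X_\Sigma]))$. Give each $k$-dimensional cone $\sigma$ the weight $\alpha_\Sigma(\sigma)=\lambda_\Sigma([V(\sigma)])$.

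As in \cite{FS,Katz}, the linear relations among orbit closures say that $\alpha_\Sigma$ is monomially balanced. The formula for the product of a toric divisor with an orbit closure gives
\begin{equation}\label{eq:toric}
\int\divi(\phi_1)\cdots\divi(\phi_k)\cdot\alpha_\Sigma=\lambda_\Sigma(D_{\phi_1}\cdots D_{\phi_k})
\end{equation}
for functions $\phi_m$ that are linear on the cones of $\Sigma$. Here $D_\phi$ is the toric divisor whose coefficients are the values of $\phi$ on the primitive ray generators. These degrees determine a balanced weight on $\Sigma$, since the weight of $\sigma$ is obtained from the functions dual to its rays.

The cycle $\alpha_\Sigma$ does not depend on $\Sigma$. Indeed, let $\Sigma'$ be a unimodular subdivision, and let $\sigma'$ be a $k$-cone of it not contained in the $k$-skeleton of $\Sigma$. The class $[V(\sigma')]\frown[X_{\Sigma'}]$ has dimension $\dim X-k$ and maps into some $X_\Sigma\cap V(\sigma)$ with $\dim\sigma>k$. So its push-forward vanishes. Thus $\alpha_{\Sigma'}$ is supported on the $k$-skeleton of $\Sigma$, and being balanced it is a weight on $\Sigma$. By \eqref{eq:toric} it equals $\alpha_\Sigma$. Let $\alpha_\iota$ be its closure in $B_\iota$.

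Let $q\colon B_{\iota'}\to B_\iota$ be a refinement. Choose $\Sigma$ so that its $k$-skeleton supports $q_*\alpha_{\iota'}$, and then choose a fan for $\iota'$ that maps to $\Sigma$. By \eqref{eq:toric} and the two projection formulas, $q_*\alpha_{\iota'}$ and $\alpha_\iota$ have the same degrees, and so they are equal. By Lemma \ref{lem:balanced}, $\alpha_\iota$ is a cycle on the tropical space $B_\iota$. Finally, \eqref{eq:lambda} follows from \eqref{eq:toric}.
\end{proof}

\section{Correspondence theorems for the moduli space}\label{sec:moduli}

\subsection{The degree of a family}
Let $d=3g-3+n\ge1$, and let $G$ be a trivalent $n$-marked graph of genus $g$ whose vertices have genus zero. It has $d$ bounded edges. Let $\mc C\to B$ be a family of stable tropical curves over a compact base. Denote by $B_G\subseteq B$ the open set where the fiber has type $G$, with finite edge lengths. The identifications of these fibers with $G$ form a covering $\widetilde B_G\to B_G$ of degree $|\Aut G|$, and the edge lengths give a proper map $l\colon\widetilde B_G\to\R_{>0}^d$.

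The map $l$ is linear. Indeed, at a trivalent vertex take an affine function with slopes $1,-1,0$ along the flags $f,f_1,f_2$. Along $f_2$ it is the pull-back of an affine function on the base. Subtracting the latter shows that $y_f$ is affine. Hence so is $l_e=y_f+y_{f'}$.

\begin{definition}\label{def:deg}
Let $\alpha$ be a $d$-cycle on $B$, and let $\widetilde\alpha$ be its pull-back to $\widetilde B_G$. The \textbf{degree} $\deg_G(\alpha)$ is defined by $l_*\widetilde\alpha=\deg_G(\alpha)\cdot[\R_{>0}^d]$.
\end{definition}

For $g=n=1$ this is twice the degree of the loop length function, which is the normalization in \cite[\S7]{CGM}. If the family is pulled back along a morphism $q$ of compact tropical spaces, then $\deg_G(q_*\alpha)=\deg_G(\alpha)$.

The strata of $\Malg{g,n,\Z}$ that belong to trivalent graphs are disjoint, and the stratum of $G$ is the classifying stack of $\Aut G$. Blow them all up, and let $E_G$ be the exceptional divisors. Over $K$, the class $(-1)^{d-1}E_G^d$ is the pull-back of the class of the stratum, which has degree $1/|\Aut G|$. Let $\widetilde S$ be the corresponding blow-up of the scheme $S$ of Lemma \ref{lem:split}. We also write $E_G$ for pull-backs of $E_G$.

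\begin{lemma}\label{lem:degree}
Let $X\to\Malg{g,n,K}$ be surjective and generically finite, and assume that it factors through $\widetilde S$. On every sufficiently fine refinement $B_\iota$ of a tropicalization of the family, there is a Cartier divisor $D_G$ that tropicalizes $\mc O(E_G)$ and satisfies
\[
\deg_G(\alpha)=(-1)^{d-1}|\Aut G|\int D_G^d\cdot\alpha
\]
for every $d$-cycle $\alpha$ on $B_\iota$.
\end{lemma}

\begin{proof}
Let $m_G\colon B_\iota\to[0,\infty]$ be the shortest edge length where the fiber has underlying graph $G$, and zero elsewhere. This function is piecewise linear. The ideal of the stratum of $G$ is generated by the smoothing parameters of the nodes. Hence $m_G\circ\tau_\iota=-\log\|1\|$, where $1$ is the canonical section of $\mc O(E_G)$ and the metric is the one defined by the model $\widetilde S$.

On the projective scheme $\widetilde S$, write $\mc O(E_G)$ as a difference of two very ample line bundles, and include their linear systems among the factors of $\iota$. The model metric is then the quotient of the two standard metrics. So the corresponding divisor $H_j-H_{j'}$ has the local equation $m_G$ wherever $m_G$ is finite. Put
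\[
D_G=H_j-H_{j'}-\divi(\min(m_G,1)).
\]
It tropicalizes $\mc O(E_G)$, and has the local equation $\max(m_G-1,0)$ where $m_G$ is finite.

The space $B_\iota$ is the closure of its set of finite points, which has pure dimension $d$. So $\alpha$ has no components at infinity. Intersecting with Cartier divisors creates none, because rational functions are eventually constant in the directions towards infinity. At finite points of $B_\iota$ the function $m_G$ is finite. Otherwise it would be infinite on an open set, and $E_G^\an$ would have non-empty interior in $X^\an$. Hence $D_G^d\cdot\alpha$ is supported in $B_G$.

On $\widetilde B_G$ the divisor $D_G$ is $l^*\divi(\mu)$, where $\mu(x)=\max(\min_ex_e-1,0)$. The projection formula gives
\[
|\Aut G|\int D_G^d\cdot\alpha=\deg_G(\alpha)\int\divi(\mu)^d\cdot[\R^d].
\]
Up to translation, $\mu$ is the piecewise linear function of the exceptional divisor in the blow-up of $(\PP^1)^d$ at a torus fixed point. So the last integral is $(-1)^{d-1}$.
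\end{proof}

\begin{theorem}\label{thm:ratio}
Let $f\colon X\to\Malg{g,n,K}$ be surjective and generically finite, with $f_*[X]=\delta\,[\Malg{g,n}]$. On every tropicalization $\mc C\to B$ of the family we have $\deg_G\Trop(X)=\delta$ for all trivalent $G$. If the $\psi_i$ are defined on $B$ and $\sum a_i=d$, then
\[
\int_B\prod_i\psi_i^{a_i}\cdot\Trop(X)=\deg_G(\Trop(X))\int_{\Malg{g,n}}\prod_i(\psi_i^\alg)^{a_i}.
\]
\end{theorem}

\begin{proof}
Replacing $X$ by a generically finite cover multiplies both $\delta$ and $\Trop(X)$ by the degree of the cover, by (T1). For the first statement we may therefore assume that $f$ factors through $\widetilde S$, and we may replace $B$ by a refinement. By Lemma \ref{lem:degree} and Proposition \ref{prop:divisors}(2),
\[
\deg_G\Trop(X)=(-1)^{d-1}|\Aut G|\int_XE_G^d=\delta .
\]
The second statement now follows from Theorem \ref{thm:corr}.
\end{proof}

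\subsection{The tautological ring}
Let $R^*\subseteq A^*(\Malg{g,n,\mathbb C})_\Q$ be the tautological ring. It is finite-dimensional. By a theorem of Graber and Vakil \cite{GV}, the degree map $R^d\to\Q$ is an isomorphism.

\begin{theorem}\label{thm:universal}
There is a family of $n$-marked genus-$g$ stable tropical curves over a compact $d$-dimensional tropical space $B$, and an injective homomorphism of graded rings $\Theta\colon R^*\to N^*(B)$, such that $\Theta(\psi_i^\alg)=\psi_i$ and
\[
\int_B\Theta(c)\cdot\alpha=\deg_G(\alpha)\int_{\Malg{g,n}}c
\]
for all $c\in R^d$, all $d$-cycles $\alpha$ on $B$ and all trivalent $G$. Moreover, $B$ is the support of a $d$-cycle with positive weights and positive degree.
\end{theorem}

\begin{proof}
Give $K=\mathbb C$ the trivial valuation. Let $X_0$ be a projective resolution of a component of $\widetilde S_K$ that dominates $\Malg{g,n}$. The pull-backs to $X_0$ of a basis of $R^*$ are rational combinations of Chern characters of finitely many vector bundles. Choose a rational section of the fiber product of their full flag bundles, and let $X$ be a projective resolution of its closure. On $X$ these bundles are filtered by line bundles. So the pull-back of $R^*$ lies in the subring $A\subseteq A^*(X)_\Q$ generated by the first Chern classes of finitely many line bundles. We include all $\bL_i^\alg$ and $\mc O(E_G)$ among them. The map $R^*\to A$ is injective, because $X\to\Malg{g,n}$ is proper, surjective and generically finite.

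By Proposition \ref{prop:split}, the family over $X$ has a tropicalization. On a refinement, all our line bundles are tropicalized by Cartier divisors. For $\bL_i^\alg$ we use $\Psi_i$, and for $\mc O(E_G)$ we use $D_G$. By Theorem \ref{thm:relations}, on a further refinement $B$ this assignment extends to an injective ring homomorphism $A\to N^*(B)$. Let $\Theta$ be its restriction to $R^*$.

The stratum of $G$ is tautological. By the theorem of Graber and Vakil, every $c\in R^d$ therefore pulls back to $(\int c)\,(-1)^{d-1}|\Aut G|\,E_G^d$. The formula follows from Lemma \ref{lem:degree}. Finally, $\Trop(X)$ has support $B$ and positive weights, and its degree is positive by Theorem \ref{thm:ratio}.
\end{proof}

\end{document}
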